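\documentclass[12pt,reqno]{amsart}
\usepackage[a4paper,hmargin={2.7cm,2.7cm},vmargin={3.3cm,3.3cm}]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\Sw}{\mathcal{S}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\ve}{\varepsilon}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bk}{\mathbf{k}}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\im}{Im}

\title[Sharp bounds near the critical density]{Sharp bounds for Gabor frames and Riesz sequences near the critical density}
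\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{42C15, 42C40, 46B15, 14K25}
\keywords{Beurling density, critical density, Gabor frame, Riesz sequence, Zak transform}

\begin{document}

\begin{abstract}
We determine how fast Gabor systems lose stability as their Beurling density approaches the critical value. For every Schwartz window, a frame or Riesz sequence of density $1\pm\ve$ has condition number at least $c/\ve$. This order is attained by Gaussians in every dimension and by an open dense set of windows on the line. The construction also gives Riesz bases of reproducing kernels for generic shift-invariant spaces in the plane. The proofs use a trace identity, H\"ormander's bracket condition and a method for cancelling zeros of the Zak transform in pairs.
\end{abstract}

\maketitle

\section{Introduction}
A Gabor system can be a frame only if its index set has density at least one, and a Riesz sequence only if the density is at most one \cite{RS}. Both thresholds can be approached for every window. Neither can be reached if the window is well localized, so the bounds must then degenerate on the way.

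This paper concerns the rate of that degeneration when the index set may be chosen freely. We prove a universal lower bound for the condition number and construct index sets that attain it up to a constant.

\subsection{Prior results}
For $z=(x,\xi)\in\R^{2d}$, let
\[
\rho(z)f(y)=e^{-\pi i x\cdot\xi}e^{2\pi i\xi\cdot y}f(y-x),\qquad f\in L^2(\R^d),
\]
and write $\G(g,\Lambda)=\{\rho(\lambda)g\}_{\lambda\in\Lambda}$ for a countable family $\Lambda$ in $\R^{2d}$. We denote the lower and upper Beurling densities by $D^-(\Lambda)$ and $D^+(\Lambda)$. The following theorem is due to Bownik and van Velthoven.

\begin{theorem}[\cite{BV1,BV2}]\label{thm:BV}
Let $g\in L^2(\R^d)$ be nonzero and let $\ve>0$. Then $\G(g,\Lambda)$ is a frame for some $\Lambda$ with $D^+(\Lambda)\le1+\ve$, and a Riesz sequence for some $\Lambda$ with $D^-(\Lambda)\ge1-\ve$.
\end{theorem}

For localized windows, the Riesz sequences were obtained earlier in \cite{CP} from restricted invertibility, a tool whose lower bound is of order $\ve^2$ \cite{SS}. For such windows one cannot take $\ve=0$, by \cite{AFK,GOR}; see \cite{EV} for nilpotent Lie groups. These obstructions are qualitative and give no rate.

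Sharp rates are known for particular windows on the line over lattices. The basic result is due to Borichev, Gr\"ochenig and Lyubarskii.

\begin{theorem}[\cite{BGL}]\label{thm:BGL}
Let $g(y)=e^{-\pi y^2}$ and $1/2\le t<1$. The optimal frame bounds of $\G(g,t\Z^2)$ satisfy $A\asymp1-t$ and $B\asymp1$.
\end{theorem}

See \cite{KS} for totally positive windows and \cite{LW} for frame criteria for multivariate Gaussians. Theorem~\ref{thm:BGL} does not say whether irregular sets can do better. It also does not suggest the answer in higher dimensions, where tensor products give only $A\asymp(1-t)^d$.

\subsection{New results}
The first result is an effective form of the strict density inequalities, for arbitrary index sets.

\begin{theorem}\label{thm:lower}
For every nonzero $g\in\Sw(\R^d)$ there is $c_g>0$ with the following properties.
\begin{enumerate}[(i)]
\item If $\G(g,\Lambda)$ is a frame with bounds $A,B$, then $D^-(\Lambda)\ge1+c_gA/B$.
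\item If $\G(g,\Lambda)$ is a Riesz sequence with bounds $A,B$, then $D^+(\Lambda)\le1-c_gA/B$.
\end{enumerate}
\end{theorem}

For $D\ne1$, let $\kappa_g(D)$ be the infimum of $B/A$ over all $\Lambda$ with $D^-(\Lambda)=D^+(\Lambda)=D$ such that $\G(g,\Lambda)$ is a frame (if $D>1$) or a Riesz sequence (if $D<1$) with bounds $A,B$. Our main result shows that Theorem~\ref{thm:lower} is sharp.

\begin{theorem}\label{thm:main}
The estimate
\[
\kappa_g(D)\asymp\frac1{|D-1|}\qquad\text{as } D\to1\text{ from either side}
\]
holds in each of the following cases:
\begin{enumerate}[(i)]
\item $d\ge1$ and $g$ is a Gaussian;
\item $d\ge1$ and $g$ belongs to a certain nonempty open subset of $\Sw(\R^d)$;
\item $d=1$ and $g$ belongs to a certain open dense subset of $\Sw(\R)$.
\end{enumerate}
In each case the order is attained by the dilates of one periodic set.
\end{theorem}

The classes in (ii) and (iii) are described explicitly through the Zak transform in Section~\ref{sec:examples}. We do not prove the upper bound for every Schwartz window. In particular, Hermite functions of positive order and generic windows in dimension $d\ge2$ are not treated.

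For Gaussians we also find the exact exponent for every symplectic lattice. Let $\Omega$ be a complex symmetric $d\times d$ matrix with $\im\Omega>0$. Let $g_\Omega$ be the multiple of $e^{\pi iy\cdot\Omega y}$ by a positive constant that has norm one, and let
\[
\theta_\Omega(\zeta)=\sum_{k\in\Z^d}e^{\pi ik\cdot\Omega k+2\pi ik\cdot\zeta},\qquad\zeta\in\C^d,
\]
be the Riemann theta function. Let $m(\Omega)$ be the largest order of vanishing of $\theta_\Omega$.

\begin{theorem}\label{thm:theta}
The system $\G(g_\Omega,t\Z^{2d})$ is a frame for $1/2\le t<1$ and a Riesz sequence for $1<t\le2$. Its optimal bounds satisfy $A\asymp|t-1|^{m(\Omega)}$ and $B\asymp1$.
\end{theorem}

For generic $\Omega$ one has $m(\Omega)=1$ \cite{AM}. Always $m(\Omega)\le d$ \cite{Ko}, with equality only for products of elliptic curves \cite{SV}. So the standard Gaussian on the square lattice has the worst possible exponent.

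Lastly, the construction behind Theorem~\ref{thm:main}(iii) reaches the critical density itself in spaces with no Balian--Low obstruction. Let $\Sw_0$ be the open set of real-valued $\phi\in\Sw(\R^2)$ whose integer translates form a Riesz sequence. Their closed span $V(\phi)$ is a reproducing kernel Hilbert space.

\begin{theorem}\label{thm:sis}
For all $\phi$ in an open dense subset of $\Sw_0$, the space $V(\phi)$ has a Riesz basis of reproducing kernels. Its nodes can be chosen as an arbitrarily small periodic perturbation of $\Z^2$.
\end{theorem}

\subsection{Methods}
Theorem~\ref{thm:lower} follows from an identity for the trace per unit volume. It is a Chern number computation of the kind used in \cite{BES}, and it is related to the proofs of the Balian--Low theorem in \cite{Ba,Lu}. The point is that the whole Chern number is carried by a projection of trace $|D-1|$.

For the constructions, we start from a periodic set of density exactly one and dilate it by $t$. Then $t-1$ acts as a Planck constant, and the system quantizes a determinant of Zak transforms. If this determinant satisfies H\"ormander's bracket condition \cite{Ho} at its zeros, a commutator estimate gives the optimal bounds.

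For a general window the Zak transform has zeros of both orientations, and the condition fails. The main step is to cancel zeros of opposite orientation by displacing the lattice points with a resonant frequency. A similar mechanism is known in physics, where a Kekul\'e distortion opens a gap between two Dirac points \cite{HCM}. Here the perturbation must come from real displacements of points, and it must be periodic although the zeros need not be rational.

\subsection{Organization}
Section~\ref{sec:prelim} fixes notation and recalls standard facts. Theorem~\ref{thm:lower} is proved in Section~\ref{sec:lower}. Section~\ref{sec:main} contains the two general constructions. The remaining theorems are derived in Section~\ref{sec:examples}.

\section{Preliminaries on Gabor systems}\label{sec:prelim}
We refer to \cite{Gr} for the standard facts in the first two subsections.

\subsection{Time-frequency shifts}
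For $z=(x,\xi)$ and $w=(x',\xi')$, put $[z,w]=\xi\cdot x'-x\cdot\xi'$ and $\chi_w(z)=e^{2\pi i[w,z]}$. Then
\begin{equation}\label{eq:ccr}
\rho(z)\rho(w)=e^{\pi i[z,w]}\rho(z+w),\qquad\rho(w)\rho(z)=\chi_w(z)\rho(z)\rho(w).
\end{equation}
We use the orthogonality relations
\begin{equation}\label{eq:moyal}
\int_{\R^{2d}}\langle f,\rho(z)h\rangle\overline{\langle f',\rho(z)h'\rangle}\,dz=\langle f,f'\rangle\overline{\langle h,h'\rangle}
\end{equation}
and Janssen's representation: for $h,h'\in\Sw(\R^d)$ and $s>0$,
\begin{equation}\label{eq:janssen}
\sum_{n\in\Z^{2d}}\langle\,\cdot\,,\rho(sn)h\rangle\rho(sn)h'=s^{-2d}\sum_{n\in\Z^{2d}}\langle h',\rho(n/s)h\rangle\rho(n/s).
\end{equation}

Let $C_hf=(\langle f,\rho(\lambda)h\rangle)_{\lambda\in\Lambda}$, and let $\rel(\Lambda)$ be the supremum of the number of points of $\Lambda$ in a unit cube. There is a continuous seminorm $\|\cdot\|_*$ on $\Sw(\R^d)$ such that
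\begin{equation}\label{eq:bessel}
\|C_h\|^2\le\rel(\Lambda)\|h\|_*^2.
\end{equation}
Conversely, if $g\neq0$ and $\G(g,\Lambda)$ has Bessel bound $B$, then testing on the vectors $\rho(z)g$ gives $\rel(\Lambda)\le CB$, where $C$ depends only on $g$.

\subsection{The Zak transform}
We use the normalization $Zf(z)=\sum_{k\in\Z^d}(\rho(-z)f)(k)$. For $n=(n',n'')\in\Z^{2d}$, let $\varsigma(n)=(-1)^{n'\cdot n''}$. Then
\begin{equation}\label{eq:zak}
Z(\rho(w)f)(z)=e^{\pi i[w,z]}Zf(z-w),\qquad Z(\rho(n)f)=\varsigma(n)\chi_nZf.
\end{equation}
Comparing the two formulas gives $Zf(z-n)=\varsigma(n)e^{\pi i[n,z]}Zf(z)$. We call functions with this property \emph{quasi-periodic}. The map $Z$ is unitary onto $L^2([0,1]^{2d})$. It is also a topological isomorphism of $\Sw(\R^d)$ onto the smooth quasi-periodic functions.

\subsection{Twisted convolutions}
An \emph{$\hbar$-representation} is a family of unitaries $(U_n)_{n\in\Z^{2d}}$ with
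\[
U_nU_k=e^{\pi i\hbar[n,k]}U_{n+k}.
\]
One example is $L^\hbar_ne_k=e^{\pi i\hbar[n,k]}e_{n+k}$ on $\ell^2(\Z^{2d})$. Another is $\rho(sn)$, with $\hbar=s^2$. Since $\varsigma(n+k)=\varsigma(n)\varsigma(k)e^{\pi i[n,k]}$, for $q\in\N$ and $t>0$ the operators
\begin{equation}\label{eq:V}
V_n^t=\varsigma(qn)\rho(tqn)
\end{equation}
form an $\hbar$-representation with $\hbar=q^2(t^2-1)$. For any $\hbar$-representation, the cross-Gram matrix of two orbits is
\begin{equation}\label{eq:gram}
\big(\langle U_kh,U_lh'\rangle\big)_{l,k}=\sum_n\langle h,U_nh'\rangle L_n^{-\hbar}.
\end{equation}

The next lemma is well known. We include the short proof.

\begin{lemma}\label{lem:spec}
Let $s>0$ and $\beta\in\ell^1(\Z^{2d})$. The operators $\sum\beta_n\rho(sn)$ and $\sum\beta_nL_n^{s^2}$ have the same norm and the same spectrum. In particular, the first operator determines $\beta$.
\end{lemma}
\begin{proof}
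The unitary $e_k\otimes f\mapsto e_k\otimes\rho(sk)f$ conjugates $L_n^{s^2}\otimes I$ to $L_n^0\otimes\rho(sn)$. After a Fourier transform, this is the direct integral over $z\in[0,1]^{2d}$ of
\[
\chi_n(z)\rho(sn)=\rho(-z/s)\rho(sn)\rho(z/s).
\]
So every fiber of $\sum\beta_nL_n^{s^2}\otimes I$ is unitarily equivalent to $\sum\beta_n\rho(sn)$.
\end{proof}

\section{Strict density inequalities}\label{sec:lower}
Throughout this section $\rel(\Lambda)<\infty$. We fix balls $K_n$ with radii tending to infinity such that $\#(\Lambda\cap K_n)/|K_n|$ converges to a number $D$.

On $\K=L^2(\R^d)\oplus\ell^2(\Lambda)$, let $R_w$ act by $\rho(w)$ on the first summand and by multiplication with $(\chi_w(\lambda))_\lambda$ on the second. Put $\alpha_w(T)=R_wTR_w^*$. Let $\mathcal A$ be the set of bounded operators $T$ for which $w\mapsto\alpha_w(T)$ is smooth in operator norm. It is a $*$-algebra, it is closed under inversion, and it contains the projections onto the two summands. Let $\delta_1T$ and $\delta_2T$ be the derivatives of $\alpha_w(T)$ at $w=0$ with respect to $\xi_1$ and $x_1$. By \eqref{eq:ccr}, these are $*$-preserving derivations of $\mathcal A$.

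\begin{lemma}\label{lem:trace}
There is a bounded positive linear functional $\tr$ on $\mathcal A$ such that
\[
\tr(ST)=\tr(TS),\qquad\tr(\delta_jT)=0,\qquad\tr(I_{L^2})=1,\qquad\tr(I_{\ell^2})=D.
\]
\end{lemma}
\begin{proof}
Fix $\varphi\in\Sw(\R^d)$ of norm one. Give the disjoint union $\R^{2d}\sqcup\Lambda$ the measure $\nu$ that equals Lebesgue measure on the first part and counting measure on the second. Put $k_p^w=\rho(p)\rho(w)\varphi$ for $p$ in the first part and $k_p^w=e_p$ for $p$ in the second. By \eqref{eq:moyal}, the vectors $k_p=k_p^0$ form a continuous Parseval frame for $\K$. Using a Banach limit, define
\[
\tr(T)=\operatorname*{LIM}_n\frac1{|K_n|}\int_{p\in K_n}\langle Tk_p,k_p\rangle\,d\nu(p).
\]
This functional is bounded and positive, and it has the stated values on the two projections.

Since $R_wk_p=\chi_w(p)k_p^w$, we have
\[
\chi_w(p-p')\langle Tk_{p'},k_p\rangle=\langle\alpha_w(T)k_{p'}^w,k_p^w\rangle .
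\]
Differentiating at $w=0$ shows that $|\langle Tk_{p'},k_p\rangle|\le C_r(1+|p-p'|)^{-r}$ for every $r$. Now expand $\langle STk_p,k_p\rangle$ and $\langle TSk_p,k_p\rangle$ in the frame. The two double integrals differ only through pairs $(p,p')$ with exactly one point in $K_n$, and these contribute $o(|K_n|)$. Hence $\tr(ST)=\tr(TS)$.

Finally, $R_w^*k_p$ is a unimodular multiple of $k_{p-w}$ or of $k_p$, according to the part containing $p$. Thus $\tr\circ\,\alpha_w=\tr$, and differentiation gives $\tr\circ\,\delta_j=0$.
\end{proof}

\begin{theorem}\label{thm:effective}
Let $g\in\Sw(\R^d)$, and let $B_1$ and $B_2$ be Bessel bounds of $\G(y_1g,\Lambda)$ and $\G((2\pi)^{-1}\partial_1g,\Lambda)$. If $\G(g,\Lambda)$ is a frame with lower bound $A$, then
\[
A\le4\pi\sqrt{B_1B_2}\,(D-1).
\]
If it is a Riesz sequence with lower bound $A$, then $AD\le4\pi\sqrt{B_1B_2}\,(1-D)$.
\end{theorem}
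\begin{proof}
Regard $C_h$ as an operator on $\K$. By \eqref{eq:ccr} we have $\alpha_w(C_h)=C_{\rho(w)h}$. Hence $C_h\in\mathcal A$ for $h\in\Sw(\R^d)$ by \eqref{eq:bessel}, and
\[
\delta_1C_h=C_{2\pi iy_1h},\qquad\delta_2C_h=C_{-\partial_1h},\qquad(\delta_1\delta_2-\delta_2\delta_1)C_h=-2\pi iC_h .
\]

Let $T=C_g$ in the frame case and $T=C_g^*$ in the Riesz case. Let $I_0$ and $I_1$ be the projections onto the summands from which and into which $T$ maps. Then $T^*T\ge AI_0$. The inverse $G$ of $T^*T$ on the range of $I_0$ belongs to $\mathcal A$, and $\|G\|\le1/A$. Put
\[
L=GT^*,\qquad Q=I_1-TL,\qquad E_j=\delta_jT.
\]
Then $LT=I_0$, and $Q$ is an orthogonal projection with $\tr(Q)=\tr(I_1)-\tr(I_0)$. The Leibniz rule gives
\[
\delta_jL=GE_j^*Q-LE_jL .
\]
Since $\delta_1E_2-\delta_2E_1=\pm2\pi iT$ and $\tr\circ\,\delta_j=0$, it follows that
\begin{align*}
\pm2\pi i\tr(I_0)&=\tr\big(L(\delta_1E_2-\delta_2E_1)\big)=\tr\big((\delta_2L)E_1-(\delta_1L)E_2\big)\\
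&=\tr(GE_2^*QE_1)-\tr(GE_1^*QE_2).
\end{align*}
In the last step, the terms $\tr(LE_1LE_2)$ and $\tr(LE_2LE_1)$ cancel. By cyclicity and positivity,
\[
|\tr(GE_1^*QE_2)|=|\tr(QE_2GE_1^*Q)|\le A^{-1}\|E_1\|\|E_2\|\tr(Q),
\]
and likewise for the other term. As $\|E_j\|\le2\pi\sqrt{B_j}$, we obtain
\[
A\tr(I_0)\le4\pi\sqrt{B_1B_2}\,\big(\tr(I_1)-\tr(I_0)\big).
\]
This is the assertion in both cases.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Choose the balls so that $D=D^-(\Lambda)$ in (i) and $D=D^+(\Lambda)$ in (ii). By \eqref{eq:bessel} and the remark after it, we may take $B_1,B_2\le CB$ with $C$ depending only on $g$. Theorem~\ref{thm:effective} then gives (i), and it gives (ii) when $D\ge1/2$. For $D<1/2$, assertion (ii) holds as soon as $c_g\le1/2$.
\end{proof}

\section{Optimal bounds near the critical density}\label{sec:main}
For a smooth complex function $\sigma$ on $\R^{2d}$, define
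\[
b(\sigma)=\im\big(\overline{\nabla_x\sigma}\cdot\nabla_\xi\sigma\big).
\]
This is the Poisson bracket of its real and imaginary parts, and for $d=1$ it is the Jacobian determinant. At a zero of $\sigma$ we have $b(f\sigma)=|f|^2b(\sigma)$ for every smooth $f$.

\subsection{A subelliptic estimate}
Fix $q\in\N$. For a smooth $q^{-1}\Z^{2d}$-periodic function $\sigma=\sum\hat\sigma(n)\chi_{qn}$ and an $\hbar$-representation $U$, put $\Op(\sigma)=\sum\hat\sigma(n)U_n$.

\begin{lemma}\label{lem:sub}
Let $\sigma_1,\dots,\sigma_r$ be smooth and $q^{-1}\Z^{2d}$-periodic. Suppose that $\sum_lb(\sigma_l)>0$ at each of their common zeros. Then there is $c>0$ such that every $\hbar$-representation with $|\hbar|$ sufficiently small satisfies
\[
\sum_l\Op(\sigma_l)^*\Op(\sigma_l)\ge c|\hbar|\ \text{ if }\hbar<0,\qquad\sum_l\Op(\bar\sigma_l)^*\Op(\bar\sigma_l)\ge c|\hbar|\ \text{ if }\hbar>0.
\]
\end{lemma}
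\begin{proof}
We have $\Op(\sigma)^*=\Op(\bar\sigma)$. Multiplying Fourier series gives
\[
\Op(\sigma)\Op(\sigma')=\Op(\sigma\sigma')+O(\hbar)
\]
in operator norm. Moreover, $U_nU_k-U_kU_n=2i\sin(\pi\hbar[n,k])U_{n+k}$. The bracket $\{f,h\}=\nabla_xf\cdot\nabla_\xi h-\nabla_\xi f\cdot\nabla_xh$ satisfies $\{\chi_w,\chi_{w'}\}=4\pi^2[w,w']\chi_{w+w'}$ and $\{\bar\sigma,\sigma\}=2ib(\sigma)$. Therefore $T=\Op(\sigma)$ satisfies
\[
T^*T-TT^*=-\frac{\hbar}{\pi q^2}\Op(b(\sigma))+O(\hbar^2).
\]

Let $\hbar<0$ and $T_l=\Op(\sigma_l)$. By compactness, there is $K>0$ such that
\[
P=\frac1{\pi q^2}\sum_lb(\sigma_l)+K\sum_l|\sigma_l|^2
\]
is everywhere positive. Write $P=c_0+f^2$ with $c_0>0$ and $f$ smooth and real. Then $\Op(P)\ge c_0-O(\hbar)$, and hence
\[
(1+K|\hbar|)\sum_lT_l^*T_l\ge\sum_l(T_l^*T_l-T_lT_l^*)+K|\hbar|\sum_lT_l^*T_l\ge c_0|\hbar|-O(\hbar^2).
\]
The case $\hbar>0$ is identical, because $b(\bar\sigma)=-b(\sigma)$.
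\end{proof}

\subsection{Dilates of periodic sets}
Let $N=q^{2d}$ and $J=\{0,\dots,q-1\}^{2d}$. Let $\mathcal R$ be a set of representatives of $q^{-1}\Z^{2d}/\Z^{2d}$. For a tuple $\bh=(h_j)_{j\in J}$ of Schwartz functions, define
\[
M_\bh(z)=N^{-1/2}\big(Zh_j(z+\alpha)\big)_{\alpha\in\mathcal R,\,j\in J},\qquad\Delta_\bh=\det M_\bh .
\]
Translating $z$ by an element of $q^{-1}\Z^{2d}$ multiplies $M_\bh$ on the left by a smooth unitary matrix that does not depend on $\bh$. In particular, $M_\bh^*M_{\bh'}$ is $q^{-1}\Z^{2d}$-periodic.

\begin{theorem}\label{thm:dilate}
Let $g\in\Sw(\R^d)$, and let $u:\Z^{2d}\to\R^{2d}$ be $q\Z^{2d}$-periodic. Put $\Lambda=(n+u_n)_{n\in\Z^{2d}}$ and $\bg=(\rho(j)\rho(u_j)g)_{j\in J}$. Suppose that $b(\Delta_\bg)>0$ at every zero of $\Delta_\bg$.

Then there are $c,C>0$ such that, for $t$ sufficiently close to $1$, the system $\G(g,t\Lambda)$ is a Riesz sequence if $t>1$ and a frame if $t<1$, with bounds $c|t-1|$ and $C$.
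\end{theorem}
\begin{proof}
With $V_n^t$ as in \eqref{eq:V}, define the synthesis operator $S_\bh^ta=\sum_{n,j}a_{n,j}V_n^th_j$. By \eqref{eq:bessel}, it is bounded uniformly for $t$ near $1$. Up to unimodular factors, the synthesis operator of $\G(g,t\Lambda)$ is $S^t:=S^t_{\bg_t}$, where $\bg_t=(\rho(tj)\rho(tu_j)g)_j$. So only the lower bounds need proof.

By \eqref{eq:zak}, the operator $S_\bh^1$ becomes multiplication by $M_\bh$ under the unitary maps
\[
a\mapsto\Big(\sum_na_{n,j}\chi_{qn}\Big)_{j\in J},\qquad f\mapsto N^{-1/2}\big(Zf(\cdot+\alpha)\big)_{\alpha\in\mathcal R}
\]
onto $L^2([0,1/q]^{2d},N\,dz;\C^N)$.

At any given $z$, the entries of $M_\bh(z)$ can be prescribed freely. By compactness, there are tuples $\bh^1,\dots,\bh^r$ whose determinants have no common zero. Put $\sigma_l=\overline{\Delta_{\bh^l}}\Delta_\bg$. These functions are periodic. Their common zeros are the zeros of $\Delta_\bg$, and there
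\[
\sum_lb(\sigma_l)=b(\Delta_\bg)\sum_l|\Delta_{\bh^l}|^2>0 .
\]
So Lemma~\ref{lem:sub} applies to them. Define tuples $\bk^l$ by
\[
M_{\bk^l}^*=\adj\big(M_{\bh^l}^*M_\bg\big)M_{\bh^l}^*=\overline{\Delta_{\bh^l}}\,\adj M_\bg ,
\]
where $\adj$ is the adjugate. The first expression shows that the Zak transforms of the entries of $\bk^l$ are combinations of the $Zh_j^l$ with smooth periodic coefficients. Hence $\bk^l$ consists of Schwartz functions. The second expression gives
\begin{equation}\label{eq:adj}
M_{\bk^l}^*M_\bg=\sigma_lI,\qquad M_{\bk^l}M_\bg^*=\bar\sigma_lI.
\end{equation}

\emph{The case $t>1$.} Let $\hbar=q^2(1-t^2)<0$. By \eqref{eq:gram},
\[
(S^t_{\bk^l})^*S^t=\sum_nL_n^{\hbar}\otimes\big(\langle g_{t,j},V_n^tk_i^l\rangle\big)_{i,j}.
\]
The sequence of matrix coefficients is a Lipschitz function of $t$ with values in $\ell^1$. At $t=1$ it equals $\hat\sigma_l(n)I$ by \eqref{eq:adj}. Thus
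\[
(S^t_{\bk^l})^*S^t=\Op(\sigma_l)\otimes I+O(|t-1|),
\]
with $\Op$ taken in the representation $L^\hbar$. Lemma~\ref{lem:sub} now yields
\[
c|t-1|^{1/2}\|a\|\le C\|S^ta\|+C|t-1|\,\|a\| .
\]
For $t$ close to $1$ the last term is absorbed, which gives the lower Riesz bound.

\emph{The case $t<1$.} By \eqref{eq:janssen},
\[
S^t_{\bk^l}(S^t)^*=\sum_n\beta_t(n)\,\rho\big(n/(tq)\big),
\]
where $t\mapsto\beta_t$ is Lipschitz into $\ell^1$. At $t=1$ the left side is $\sum_n\widehat{\bar\sigma_l}(n)V_n^1$ by \eqref{eq:adj}, and this determines $\beta_1$ by Lemma~\ref{lem:spec}. Replacing $\beta_t$ by $\beta_1$, we get
\[
S^t_{\bk^l}(S^t)^*=\Op(\bar\sigma_l)+O(|t-1|),
\]
with $\Op$ taken in the representation $V^{1/t}$. Its parameter is $\hbar=q^2(t^{-2}-1)>0$. Lemma~\ref{lem:sub} and the same absorption give $\|(S^t)^*f\|^2\ge c|t-1|\,\|f\|^2$.
\end{proof}

\subsection{Cancellation of zeros}\label{sec:cancel}
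In this subsection $d=1$. Let $F(u,z)$ be a smooth function on $\R^2\times\R^2$ such that $|F(0,\cdot)|$ is $\Z^2$-periodic. Assume that all zeros of $F(0,\cdot)$ are \emph{simple}, meaning that the Jacobian does not vanish there. Let $\mathcal Z$ be the finite set of these zeros in $[0,1)^2$.

For a $q\Z^2$-periodic map $u:\Z^2\to\R^2$, define the matrix
\[
M(z)_{\alpha\beta}=\frac1N\sum_{j\in J}\chi_j(\alpha-\beta)F(u_j,z+\alpha),\qquad\alpha,\beta\in\mathcal R.
\]
By Fourier inversion on $\Z^2/q\Z^2$, it satisfies
\begin{equation}\label{eq:M}
\sum_\beta M(z)_{\alpha\beta}\,\chi_n(\beta)=\chi_n(\alpha)F(u_n,z+\alpha),\qquad n\in\Z^2.
\end{equation}

\begin{definition}
A pair $(p,p')$ of distinct points of $\mathcal Z$ is \emph{admissible} if:
\begin{enumerate}[(a)]
\item no other ordered pair of points of $\mathcal Z$ has difference $p'-p$ modulo $\Z^2$;
\item there is $v\in\C^2$ such that, for all $y\in\R^2$,
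\[
\big(y\cdot\nabla_zF(0,p)\big)\big(y\cdot\nabla_zF(0,p')\big)\ne\big(v\cdot\nabla_uF(0,p)\big)\big(\bar v\cdot\nabla_uF(0,p')\big).
\]
\end{enumerate}
Here the dot product is bilinear.
\end{definition}

\begin{proposition}\label{prop:cancel}
Suppose that $\mathcal Z$ is a disjoint union of admissible pairs and at most one further point $p_0$. Then there are $q$, $\mathcal R$ and a $q\Z^2$-periodic map $u$, with $\sup_n|u_n|$ as small as desired, such that the following holds on the square $\mathcal Q=[-\frac1{2q},\frac1{2q}]^2$.
\begin{enumerate}[(i)]
\item If there is no point $p_0$, then $\det M$ has no zeros.
\item Otherwise, at every zero of $\det M$, the number $b(\det M)$ is nonzero and has the sign of $b(F(0,\cdot))(p_0)$.
\end{enumerate}
\end{proposition}
\begin{proof}
Let $(p_i,p_i')$, $1\le i\le m$, be the pairs, and let $v_i$ be the vectors from (b). Let $\delta>0$ be small. All constants below are independent of $\delta$.

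By Dirichlet's theorem, there are an integer $q\ge1/\delta$ and points $r_p\in q^{-1}\Z^2$ with $|r_p-p|\le\delta^2/q$ for all $p\in\mathcal Z$. For small $\delta$, the points $r_p$ are distinct modulo $\Z^2$ and inherit property (a). Choose $\mathcal R\subseteq[-1,2]^2$ containing them. Put
\[
\eta=\frac\delta q,\qquad\tau_i=r_{p_i'}-r_{p_i},\qquad u_n=\eta\sum_{i=1}^m\big(v_i\chi_n(\tau_i)+\bar v_i\chi_n(-\tau_i)\big)\in\R^2.
\]
Thus the displacement $\eta$ is much larger than the approximation error $\delta^2/q$ and much smaller than the spacing $1/q$.

\emph{Step 1: expansion of $M$.} For $\vartheta\in\R^m/\Z^m$, let
\[
U(\vartheta)=\sum_i\big(v_ie^{2\pi i\vartheta_i}+\bar v_ie^{-2\pi i\vartheta_i}\big),\qquad F(\eta U(\vartheta),z)=\sum_{k\in\Z^m}F_k(z)e^{2\pi ik\cdot\vartheta}.
\]
Let $P_\tau$ be the permutation matrix with $(\alpha,\beta)$ entry $1$ when $\beta\equiv\alpha+\tau$. Then
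\[
M(z)=\sum_k\operatorname{diag}\big(F_k(z+\alpha)\big)_\alpha\,P_{k_1\tau_1+\dots+k_m\tau_m}.
\]
The function $F(\eta U(\vartheta),z)-F(0,z)-\eta U(\vartheta)\cdot\nabla_uF(0,z)$ and each of its derivatives are $O(\eta^2)$ on compact sets. So its Fourier coefficients in $\vartheta$ have $C^1$ norms with sum $O(\eta^2)$. Consequently,
\begin{align*}
M(z)=\operatorname{diag}\big(F(0,z+\alpha)\big)&+\eta\sum_i\operatorname{diag}\big(v_i\cdot\nabla_uF(0,z+\alpha)\big)P_{\tau_i}\\
&+\eta\sum_i\operatorname{diag}\big(\bar v_i\cdot\nabla_uF(0,z+\alpha)\big)P_{-\tau_i}+O(\eta^2).
\end{align*}
The remainder estimate holds in operator norm on $\mathcal Q$, also for the first derivatives in $z$.

\emph{Step 2: the nonresonant block.} Call a matrix function $E$ on $\mathcal Q$ \emph{negligible} if
\[
\|E(z)\|\le C\delta(\eta+|z|)\quad\text{and}\quad\|\nabla E(z)\|\le C\delta .
\]
Split $\mathcal R$ into the points $r_p$ and the rest, and write $M=\left(\begin{smallmatrix}M_{11}&M_{12}\\M_{21}&M_{22}\end{smallmatrix}\right)$ accordingly.

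If $\alpha$ is not one of the $r_p$ and $z\in\mathcal Q$, then $z+\alpha$ has distance at least $1/(4q)$ from $\mathcal Z+\Z^2$. Since the zeros are simple, $|F(0,z+\alpha)|\ge c/q$. As $\eta q=\delta$ is small, $M_{22}$ is invertible, with
\[
\|M_{22}^{-1}\|\le Cq,\qquad\|\nabla M_{22}^{-1}\|\le Cq^2 .
\]
The blocks $M_{12}$, $M_{21}$ and their derivatives are $O(\eta)$. Hence $M_{12}M_{22}^{-1}M_{21}$ is $O(\delta\eta)$ and its derivatives are $O(\delta^2)$. So it is negligible.

\emph{Step 3: the resonant block.} By (a), the matrix $P_{\tau_i}$ has only one nonzero entry in the resonant block, at $(r_{p_i},r_{p_i'})$. Likewise, $P_{-\tau_i}$ has only the entry at $(r_{p_i'},r_{p_i})$. Expand the entries of $M_{11}$ at the points $p\in\mathcal Z$, using $|r_p-p|\le\delta\eta$ and $|z|\le\delta$. This shows that, up to a negligible error, the Schur complement $\Sigma=M_{11}-M_{12}M_{22}^{-1}M_{21}$ is the direct sum of the blocks
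\[
\Sigma_i(z)=\begin{pmatrix}z\cdot\nabla_zF(0,p_i)&\eta\,v_i\cdot\nabla_uF(0,p_i)\\\eta\,\bar v_i\cdot\nabla_uF(0,p_i')&z\cdot\nabla_zF(0,p_i')\end{pmatrix}
\]
and, if $p_0$ is present, the scalar $z\cdot\nabla_zF(0,p_0)$.

The matrix $\Sigma_i$ is linear in $(z,\eta)\in\R^3$. It is invertible for $(z,\eta)\ne0$: by (b) if $\eta\ne0$, and by simplicity of the zeros if $\eta=0$. Hence $\|\Sigma_i^{-1}\|\le C/(\eta+|z|)$. For small $\delta$, the block $\Sigma'$ of $\Sigma$ indexed by the paired points is therefore invertible, with
\[
\|\Sigma'^{-1}\|\le\frac C{\eta+|z|},\qquad\|\nabla\Sigma'^{-1}\|\le\frac C{(\eta+|z|)^2}.
\]
This proves (i).

In case (ii), the entries of $\Sigma$ linking $p_0$ to the paired points are negligible. A second Schur complement gives
\[
\det M=\det M_{22}\cdot\det\Sigma'\cdot\big(z\cdot\nabla_zF(0,p_0)+E(z)\big),
\]
where $E$ is negligible by the last two estimates. The first two factors do not vanish. Since $|\nabla E|\le C\delta$, the Jacobian of the third factor has the sign of $b(F(0,\cdot))(p_0)$ throughout $\mathcal Q$. This proves (ii).
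\end{proof}

\section{Examples}\label{sec:examples}
The lower bound for $\kappa_g$ in Theorem~\ref{thm:main} is contained in Theorem~\ref{thm:lower}. If $\Lambda$ has uniform density one, then $t\Lambda$ has density $t^{-2d}$. So for the upper bound it suffices to find such a set $\Lambda$ for which $\G(g,t\Lambda)$ has bounds $c|t-1|$ and $C$.

\subsection{Gaussian windows}
Let $g=g_\Omega$, $\theta=\theta_\Omega$ and $m=m(\Omega)$. The map $\zeta(z)=\Omega x-\xi$ is a real-linear isomorphism of $\R^{2d}$ onto $\C^d$. Expanding the square in the exponent gives
\begin{equation}\label{eq:holo}
Zg(z)=g(0)\,e^{\pi ix\cdot\zeta(z)}\theta(\zeta(z)),\qquad\langle\rho(-z)g,f\rangle=e^{\pi ix\cdot\zeta(z)}H_f(\zeta(z)),
\end{equation}
where $H_f$ is entire for each $f\in L^2(\R^d)$.

The function $a(z)=\langle g,\rho(z)g\rangle$ is the exponential of a quadratic form, and it is real because $g$ is even. In particular,
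\begin{equation}\label{eq:split}
a(tz)=a(z)a(sz)\qquad\text{if }t^2=1+s^2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{thm:theta}]
The optimal upper bound is at least $\|g\|^2=1$, and it is bounded by \eqref{eq:bessel}.

For $t<1$, formula \eqref{eq:janssen} shows that the frame operator is $t^{-2d}\sum a(n/t)\rho(n/t)$. By Lemma~\ref{lem:spec}, \eqref{eq:gram} and complex conjugation, its spectrum is $t^{-2d}$ times that of the Gram matrix of $\G(g,t^{-1}\Z^{2d})$. So it suffices to treat $1<t\le2$. Write $t^2=1+s^2$ with $s>0$.

\emph{Step 1: a formula for $A$.} By \eqref{eq:V} with $q=1$ and \eqref{eq:gram}, the Gram matrix is unitarily equivalent to $\sum\varsigma(n)a(tn)L_n^{-s^2}$. By complex conjugation, Lemma~\ref{lem:spec} and \eqref{eq:split}, it has the same spectrum as
\[
T=\sum_n\varsigma(n)a(n)a(sn)\rho(sn).
\]
By \eqref{eq:zak} we have $|Zg|^2=\sum\varsigma(n)a(n)\chi_n$. By \eqref{eq:ccr} and \eqref{eq:moyal},
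\[
\int\chi_w(z)|\langle f,\rho(z)g\rangle|^2dz=a(w)\langle\rho(w)f,f\rangle .
\]
Use this with $w=sn$ and sum over $n$. Since $|Zg|$ is even, we obtain
\begin{equation}\label{eq:A}
A=\inf_{\|f\|=1}\langle Tf,f\rangle=\inf_{\|f\|=1}\int_{\R^{2d}}|Zg(sz)|^2\,|\langle\rho(-z)g,f\rangle|^2\,dz .
\end{equation}

\emph{Step 2: the estimate $A\le Cs^{2m}$.} Choose $z_0$ such that $\theta$ vanishes to order $m$ at $\zeta(z_0)$. Then $|Zg(z_0+w)|\le C|w|^m$ for all $w$. Take $f=\rho(-z_0/s)g$ in \eqref{eq:A}.

\emph{Step 3: the estimate $A\ge cs^{2m}$.} For $z'\in[0,1]^{2d}$ and $0<s\le2$, put
\[
h(\zeta)=\theta(\zeta(z')+s\zeta),\qquad\mu(h)=\sum_{|\gamma|\le m}|\partial^\gamma h(0)| .
\]
By the definition of $m$ and compactness, $\mu(h)\ge cs^m$. On compact sets, the Taylor remainder of $h$ after order $m$ is $O(s^{m+1})$. So the functions $h/\mu(h)$ form a normal family whose limits are nonzero.

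Every nonzero entire function is zero-free on some circle $\{e^{i\phi}v:\phi\in\R\}$ with $|v|\le1$. By compactness, each $h$ satisfies $|h|\ge cs^m$ on such a circle, with a uniform $c>0$. The maximum principle on the corresponding disc and the mean value inequality give
\[
s^{2m}|H(0)|^2\le C\int_{|\zeta|\le2}|hH|^2\qquad\text{for every entire }H.
\]

Given $z\in\R^{2d}$, apply this with $z'\equiv sz$ modulo $\Z^{2d}$ and $H=H_{\rho(z)f}$. The exponential factors in \eqref{eq:holo} are bounded above and below on compact sets. Therefore
\[
s^{2m}|\langle\rho(-z)g,f\rangle|^2\le C\int_{|\zeta(w)|\le2}|Zg(s(z+w))|^2\,|\langle\rho(-z-w)g,f\rangle|^2\,dw .
\]
Integrating in $z$ and using \eqref{eq:moyal} and \eqref{eq:A} gives $A\ge cs^{2m}$. Since $s^2\asymp t-1$, the proof is complete.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(i) and (ii)]
By \cite{AM}, there is $\Omega$ with $m(\Omega)=1$. Every Gaussian is obtained from $g_\Omega$ by a metaplectic operator, a time-frequency shift and a scalar. These operations replace $\Z^{2d}$ by a lattice of covolume one and preserve condition numbers. So (i) follows from Theorem~\ref{thm:theta}.

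For (ii), consider the set of $g\in\Sw(\R^d)$ such that $b(Zg)>0$ at every zero of $Zg$. This set is open. Theorem~\ref{thm:dilate} applies to each of its elements, with $q=1$ and $u=0$. It contains $g_\Omega$, because \eqref{eq:holo} shows that at a zero $b(Zg_\Omega)$ is a positive multiple of
\begin{equation}\label{eq:positive}
\overline{\nabla\theta}\cdot(\im\Omega)\nabla\theta>0 .\qedhere
\end{equation}
\end{proof}

\subsection{Generic windows on the line}
Let $d=1$. At a simple zero $p$ of $Zg$, put $\omega_p=\partial_\xi Zg(p)/\partial_xZg(p)$. Then $\im\omega_p$ is nonzero and has the sign of $b(Zg)(p)$. Let $\mathcal O$ be the set of $g\in\Sw(\R)$ satisfying the following conditions:
\begin{enumerate}[-]
\item all zeros of $Zg$ are simple;
\item the differences of the ordered pairs of distinct zeros in $[0,1)^2$ are pairwise distinct modulo $\Z^2$;
\item $\omega_p\ne\overline{\omega_{p'}}$ for all zeros $p,p'$.
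\end{enumerate}

\begin{lemma}\label{lem:generic}
The set $\mathcal O$ is open and dense in $\Sw(\R)$.
\end{lemma}
\begin{proof}
Openness follows from the implicit function theorem and compactness of $\R^2/\Z^2$.

For density, choose $h_1,\dots,h_r\in\Sw(\R)$ whose Zak transforms have no common zero. By the parametric transversality theorem, $Z(g+\sum c_ih_i)$ has only simple zeros for almost every $c\in\C^r$. Next, add a small smooth quasi-periodic function that is supported in disjoint discs around the zeros and is affine near each zero. This moves each zero and its gradient freely and independently within a neighborhood. The last two conditions exclude only a nowhere dense set of such data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(iii)]
Let $g\in\mathcal O$, and put $F(u,z)=Z(\rho(u)g)(z)$. By \eqref{eq:zak}, at each zero $p$ of $Zg$ we have
\[
\nabla_uF(0,p)=-\nabla_zF(0,p)=-\nabla Zg(p).
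\]

The sum of the signs of $b(Zg)$ over the zeros modulo $\Z^2$ is the winding number of $Zg$ around a period square. By quasi-periodicity, it does not depend on $g$. For $d=1$ the theta function has one simple zero per period, so the sum equals $1$ by \eqref{eq:positive}. Hence the zeros can be grouped into one point $p_0$ with $\im\omega_{p_0}>0$ and pairs $(p,p')$ with $\im\omega_p>0>\im\omega_{p'}$.

We claim that these pairs are admissible. Condition (a) is part of the definition of $\mathcal O$. After division by $\partial_xZg(p)\,\partial_xZg(p')$, condition (b) reads
\[
(y_1+\omega_py_2)(y_1+\omega_{p'}y_2)\ne(v_1+\omega_pv_2)(\bar v_1+\omega_{p'}\bar v_2),\qquad y\in\R^2 .
\]
The left side is never a negative real number. Indeed, it is nonnegative if $y_2=0$, and otherwise its two factors lie in opposite open half-planes, so their arguments have sum in $(-\pi,\pi)$. Since $\omega_p\ne\overline{\omega_{p'}}$, we can solve
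\[
v_1+\omega_pv_2=1,\qquad v_1+\overline{\omega_{p'}}\,v_2=-1 .
\]
Then the right side equals $-1$, which proves the claim.

Let $q$, $\mathcal R$ and $u$ be given by Proposition~\ref{prop:cancel}, and let $\bg$ be as in Theorem~\ref{thm:dilate}. By \eqref{eq:zak} and \eqref{eq:M},
\[
M_\bg(z)=M(z)\cdot\big(N^{-1/2}\varsigma(j)\chi_j(z+\beta)\big)_{\beta\in\mathcal R,\,j\in J},
\]
and the last matrix is smooth and unitary. Thus $b(\Delta_\bg)>0$ at every zero of $\Delta_\bg$ in $\mathcal Q$. Translations by $q^{-1}\Z^2$ multiply $\Delta_\bg$ by smooth unimodular functions, so the same holds at all zeros. Theorem~\ref{thm:dilate} completes the proof.
\end{proof}

\subsection{Shift-invariant spaces}
For $\phi\in\Sw_0$, let $F(u,z)=\sum_{k\in\Z^2}\phi(u-k)\chi_k(z)$. This function is periodic in $z$, and $F(u,-z)=\overline{F(u,z)}$. Consider the following conditions:
\begin{enumerate}[-]
\item all zeros $p$ of $F(0,\cdot)$ are simple and satisfy $2p\notin\Z^2$ and $\nabla_uF(0,p)\ne0$;
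\item each pair $(p,-p)$ of zeros, taken modulo $\Z^2$, satisfies condition (a) of Section~\ref{sec:cancel}.
\end{enumerate}

\begin{proof}[Proof of Theorem~\ref{thm:sis}]
These conditions are open, and we first check that they are dense. Changing the values and gradients of $\phi$ on $\Z^2$ changes $F(0,\cdot)$ and $\nabla_uF(0,\cdot)$ by arbitrary small smooth periodic functions $f$ with $f(-z)=\overline{f(z)}$. Adding a real constant removes any zeros in $\frac12\Z^2$. At every other point, the values of $1,\chi_{(1,0)},\chi_{(0,1)}$ span $\C$ over $\R$, so transversality makes all zeros simple. Symmetric local perturbations, as in Lemma~\ref{lem:generic}, then give the remaining conditions.

Assume now that the conditions hold. For the pair $(p,-p)$, the two sides of condition (b) are
\[
-|y\cdot\nabla_zF(0,p)|^2\qquad\text{and}\qquad|v\cdot\nabla_uF(0,p)|^2 .
\]
The second is positive for a suitable $v$, so the pair is admissible. All zeros are paired. Proposition~\ref{prop:cancel}(i) thus gives an arbitrarily small periodic $u$ for which $M$ is invertible on $\mathcal Q$.

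Consider the sampling operator
\[
c\mapsto\Big(\sum_kc_k\phi(n+u_n-k)\Big)_{n\in\Z^2}
\]
on $\ell^2(\Z^2)$. Its adjoint maps $a$ to the sequence with Fourier series $\sum_na_n\chi_n(z)F(u_n,z)$. By \eqref{eq:M}, the adjoint is unitarily equivalent to multiplication by $M$ on $L^2(\mathcal Q;\C^N)$, and so it is invertible. Therefore $f\mapsto(f(n+u_n))_n$ is an isomorphism of $V(\phi)$ onto $\ell^2(\Z^2)$. Equivalently, the reproducing kernels at the points $n+u_n$ form a Riesz basis.
\end{proof}

\end{document}
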